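\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\renewcommand{\hat}{\widehat}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}^{n-1}}
\newcommand{\Eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\vint}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{A Short Proof of the Fractional Diffusion Limits of Non-Classical Transport}
\author{Claude}
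\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank and Sun on the regular, fractional and borderline diffusion limits of the non-classical transport equation. At each Fourier frequency we insert one approximate solution, of the same form in all three regimes, into the contraction estimate that gives well-posedness. The argument uses no compactness and yields strong convergence. We close with remarks on other scalings and tails.
\end{abstract}

\maketitle

\section{Introduction}

Particles whose free flights have infinite variance spread faster than Brownian particles, and their density is commonly modelled by a fractional diffusion equation \cite{MetKla00}. Light in clouds is one example for which measurements point to such flights \cite{Pfe99}.

Kinetic theory offers a way to justify these models. For linear Boltzmann equations with heavy-tailed equilibria, Mellet, Mischler and Mouhot \cite{MelMisMou11} derived fractional diffusion by the Fourier transform, and Jara, Komorowski and Olla \cite{JarKomOll09} obtained related limits by probabilistic methods. Later approaches use moments \cite{Mel10}, Hilbert expansions \cite{AbdMelPue11}, spectral analysis \cite{BouMou22} and Wild sums \cite{CanMisTas26}. Limits of random flights with infinite mean flight time are studied in \cite{Fac26}.

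This paper concerns Larsen's non-classical transport equation \cite{Lar07,LarVas11}, in which the speed is fixed and the heavy tail belongs to the distribution of path lengths. For finite variance, Larsen found the diffusion limit formally and Frank and Goudon \cite{FraGou10} proved it. Frank and Sun \cite{FraSun16} treated all power tails with finite mean; see also \cite{FraSun17}. Their proof, which is the closest earlier work, extracts weakly convergent subsequences and shows that the limits depend on position only. It then splits a moment equation into several terms, substitutes the equation back into one of them, and takes the limit of each term according to the regime.

Our purpose is to replace that argument by a single comparison. At a fixed frequency the problem reads $\Ll_\Eps f_\Eps=q$, where $\norm{\Ll_\Eps g}\ge(1-c)\norm{g}$ for every $g$, and $c<1$ is the scattering ratio. It is therefore enough to write down functions $u_\Eps$ that converge and satisfy $\Ll_\Eps u_\Eps\to q$. Three terms suffice, and the verification consists of multiplying two first-order expansions. We need no weak compactness, no Fredholm theory and no bounds on the symbol that are uniform in the frequency. The convergence obtained is strong, and the source need only be square integrable.

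The ingredients are known. Combining correctors with a stability estimate is the classical Hilbert expansion method \cite{LarKel74,BarSanSen84}. The way we use the last corrector follows Kurtz's perturbation argument \cite{Kur73}, and a fractional Hilbert expansion for a different equation appears in \cite{AbdMelPue11}. Subtracting a constant from the scattering kernel is Doeblin's device. The integral formulation, the contraction estimate, the Fourier transform and the eigenfunction $v\cdot\xi$ are all used in \cite{FraSun16}. Proposition~\ref{prop:symbol} is a standard expansion of a characteristic function, cf.\ \cite[Ch.~XVII]{Fel71}, and plays the role of \cite[Proposition~4.2]{FraSun16}. What we add is the observation that, for the flux leaving a collision, these ingredients give the whole theorem in a few lines. Everything we use is proved below.

Section~\ref{sec:main} states the result. Section~\ref{sec:wp} proves well-posedness, Section~\ref{sec:limit} proves the convergence, and Section~\ref{sec:remarks} collects some extensions.

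\section{Main Result}\label{sec:main}

Let $n\ge1$, let $\dd v$ be the uniform probability measure on $\Ss$, and write $\vint{g}=\int_{\Ss}g\dd v$. The scaled non-classical transport equation is
\begin{equation}\label{eq:psi}
\begin{gathered}
\frac1\Eps\partial_s\psi_\Eps+v\cdot\nabla_x\psi_\Eps+\frac{\Sigma_t(s)}{\Eps}\psi_\Eps\\
=\frac{\delta(s)}{\Eps}\left(\int_0^\infty\!\!\int_{\Ss}\big(\sigma(v\cdot v')-\theta(1-c)\big)\Sigma_t(\tau)\,\psi_\Eps(\tau,x,v')\dd v'\dd\tau+\theta\, Q(x,v)\right).
\end{gathered}
\end{equation}
Here $\psi_\Eps(s,x,v)$ is the flux at $x\in\R^n$ in the direction $v$ of particles that have travelled a distance $s$ since they last collided. The data are the cross section $\Sigma_t\geq0$, the scattering kernel $\sigma$, the scattering ratio $c$ and the source $Q$, into which we absorb the normalizing factor $1/4\pi$ of \cite[(2.1)]{FraSun16}. The factor $\theta=\theta(\Eps)>0$ tends to zero with $\Eps$ and measures the strength of absorption and emission. We assume that
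\begin{equation}\label{assump:sigma}
0<c<1,\qquad \int_{\Ss}\sigma(v\cdot v')\dd v'=1,\qquad \sigma\ge\sigma_0>0 .
\end{equation}
For the path-length distribution $p(s)=\Sigma_t(s)e^{-\int_0^s\Sigma_t}$ we assume that, for some $\alpha>1$ and $d_0>0$,
\begin{equation}\label{assump:p}
\int_0^\infty p(s)\dd s=1,\qquad p(s)=d_0\,s^{-1-\alpha}\quad\text{for } s>1 .
\end{equation}
The condition $\alpha>1$ says exactly that $p$ has a finite mean. We denote the moments of $p$ and the mean scattering cosine by
\[
\ell_k=\int_0^\infty s^kp(s)\dd s,\qquad \mu=\int_{\Ss}\sigma(v\cdot v')\,(v\cdot v')\dd v' .
\]

Put $\Psi_\Eps=\psi_\Eps\, e^{\int_0^s\Sigma_t}$. As in \cite{FraSun16}, equation \eqref{eq:psi} is understood in the form obtained by integrating along characteristics:
\begin{equation}\label{eq:mild}
\Psi_\Eps(s,x,v)=\int_0^\infty\!\!\int_{\Ss}\big(\sigma(v\cdot v')-\theta(1-c)\big)p(\tau)\,\Psi_\Eps(\tau,x-\Eps sv,v')\dd v'\dd\tau+\theta\, Q(x-\Eps sv,v).
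\end{equation}
We write $X=L^2(\R^n\times\Ss)$. The following theorem contains \cite[Theorem~2.1]{FraSun16}.

\begin{thm}\label{thm:main}
Assume \eqref{assump:sigma} and \eqref{assump:p}, and let $Q\in X$. Choose $\theta$, $\beta$ and $D$ as follows.
\begin{itemize}
\item[(a)] If $\alpha>2$, let $\theta=\Eps^2$, $\beta=2$ and $\displaystyle D=D_1=\frac1n\Big(\frac{\ell_2}{2}+\frac{\mu\,\ell_1^2}{1-\mu}\Big)$.
\item[(b)] If $1<\alpha<2$, let $\theta=\Eps^\alpha$, $\beta=\alpha$ and $\displaystyle D=D_2=d_0\vint{\abs{v_1}^\alpha}\int_0^\infty\frac{1-\cos t}{t^{1+\alpha}}\dd t$.
\item[(c)] If $\alpha=2$, let $\theta=-\Eps^2\ln\Eps$, $\beta=2$ and $\displaystyle D=D_3=\frac{d_0}{2n}$.
\end{itemize}
Then $D>0$. Let $\Psi_0\in L^2(\R^n)$ be the unique solution of
\begin{equation}\label{eq:limit}
D(-\Delta)^{\beta/2}\Psi_0+(1-c)\Psi_0=\vint{Q}.
\end{equation}
As $\Eps\to0$, the solution of \eqref{eq:mild} satisfies $\Psi_\Eps(s)\to\Psi_0$ strongly in $X$, uniformly for $s$ in bounded intervals, and
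\[
\Psi_\Eps\to\Psi_0\qquad\text{in } w^\ast\text{-}L^\infty(0,\infty;X).
\]
\end{thm}

\section{Well-posedness}\label{sec:wp}

We set $a=1-c$, and take $\Eps\in(0,1)$ so small that $a\theta\le\sigma_0$. Let $H=L^2(\Ss;\mathbb C)$, with norm $\norm{\cdot}$. The operators
\[
\K g(v)=\int_{\Ss}\sigma(v\cdot v')g(v')\dd v',\qquad \Pp g=\vint{g}
\]
act on $H$, and hence on $X=L^2(\R^n;H)$. By \eqref{assump:sigma}, $\K1=1$ and $\vint{\K g}=\vint{g}$. Free transport $\T_tF(x,v)=F(x-tv,v)$ is a strongly continuous group of isometries of $X$, so its average
\[
\M_\Eps F=\int_0^\infty p(s)\,\T_{\Eps s}F\dd s
\]
has norm at most one.

\begin{thm}\label{thm:wp}
Equation \eqref{eq:mild} has exactly one solution in $L^\infty(0,\infty;X)$. It is $\Psi_\Eps(s)=\T_{\Eps s}F_\Eps$, where $F_\Eps\in X$ is the unique solution of
\begin{equation}\label{eq:F}
F_\Eps=(\K-a\theta\Pp)\M_\Eps F_\Eps+\theta Q .
\end{equation}
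Moreover, $\norm{\Psi_\Eps(s)}_X=\norm{F_\Eps}_X\le\norm{Q}_X/a$.
\end{thm}

We first record what we need to know about scattering, both here and in the next section.

\begin{lem}\label{lem:K}
Under \eqref{assump:sigma} the following hold.
\begin{enumerate}
\item For $0\le t\le\sigma_0$, the operator $\K-t\Pp$ has norm at most $1-t$.
\item For every $g\in H$ with $\vint{g}=0$ there is $h\in H$ with $h-\K h=g$.
\item For every $\xi\in\R^n$ we have $\K(v\cdot\xi)=\mu\,v\cdot\xi$. Moreover, $\abs{\mu}<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel $k=\sigma-t$ is non-negative and has integral $1-t$ in each variable. By the Cauchy--Schwarz inequality, $\abs{\int kg\dd v'}^2\le(1-t)\int k\abs{g}^2\dd v'$. Now integrate in $v$.

(2) The functions of mean zero form a $\K$-invariant subspace on which $\K=\K-\sigma_0\Pp$. There $\K$ has norm at most $1-\sigma_0$, so we may take $h=\sum_{j\ge0}\K^jg$.

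(3) The vector $\int\sigma(v\cdot v')v'\dd v'$ is fixed by every orthogonal map that fixes $v$. It is therefore a multiple of $v$, and the multiple is $\mu$. Since $v_1$ has mean zero, the bound in the proof of (2) gives $\abs\mu\le1-\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Equation \eqref{eq:mild} says that $\Psi_\Eps(s)=\T_{\Eps s}F_\Eps$ with $F_\Eps=(\K-a\theta\Pp)\int_0^\infty p(\tau)\Psi_\Eps(\tau)\dd\tau+\theta Q$. It is thus equivalent to \eqref{eq:F}. By Lemma~\ref{lem:K}(1), the operator in \eqref{eq:F} has norm at most $1-a\theta$. This gives existence, uniqueness and the bound.
\end{proof}

\section{Passing to the Limit}\label{sec:limit}

Under the Fourier transform in $x$, the operator $\M_\Eps$ becomes multiplication by $m_\Eps(v\cdot\xi)$, where
\[
m_\Eps(z)=\int_0^\infty p(s)e^{-i\Eps sz}\dd s .
\]
Clearly $\abs{m_\Eps}\le1$ and $\abs{m_\Eps(z)-1}\le\Eps\ell_1\abs z$. With $E(t)=1-it-e^{-it}$ we have the identity
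\begin{equation}\label{eq:m}
m_\Eps(z)=1-i\Eps\ell_1z-\theta\, r_\Eps(z),\qquad r_\Eps(z)=\frac1\theta\int_0^\infty p(s)E(\Eps sz)\dd s .
\end{equation}
The tail of $p$ enters the proof through the limit of $r_\Eps$.

\begin{prop}\label{prop:symbol}
In each case of Theorem~\ref{thm:main}, $r_\Eps$ converges uniformly on bounded sets. The limit $r_0(z)$ equals
\[
\text{\rm(a)}\ \ \frac{\ell_2z^2}{2},\qquad\quad
\text{\rm(b)}\ \ d_0\int_0^\infty\frac{E(tz)}{t^{1+\alpha}}\dd t,\qquad\quad
\text{\rm(c)}\ \ \frac{d_0z^2}{2}.
\]
In cases {\rm(b)} and {\rm(c)}, $\vint{r_0(v\cdot\xi)}=D\abs\xi^\beta$.
\end{prop}

\begin{proof}
We use the Taylor bounds $\abs{E(t)}\le\min(t^2/2,\,2\abs t)$ and $\abs{E(t)-t^2/2}\le\min(t^2,\abs t^3)$. Let $\abs z\le R$; implied constants may depend on $R$.

(a) Here $\ell_2<\infty$, and $\abs{r_\Eps(z)-\ell_2z^2/2}\le\int_0^\infty p(s)\min(s^2R^2,\Eps s^3R^3)\dd s\to0$ by dominated convergence.

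In the other two cases $\Eps^2/\theta\to0$. We split the integral at $s=1$ and put $t=\Eps s$ in the tail, which gives
\begin{equation}\label{eq:split}
r_\Eps(z)=\frac{d_0\,\Eps^\alpha}{\theta}\int_\Eps^\infty\frac{E(tz)}{t^{1+\alpha}}\dd t+O\Big(\frac{\Eps^2}{\theta}\Big).
\end{equation}

(b) The integrand is $O(\min(t^{1-\alpha},t^{-\alpha}))$, which is integrable on $(0,\infty)$, so $r_\Eps\to r_0$. The imaginary part of $r_0$ is odd and drops out of $\vint{r_0(v\cdot\xi)}$. By scaling, the real part is $d_0\abs z^\alpha\int_0^\infty(1-\cos t)t^{-1-\alpha}\dd t$. Finally, $\vint{\abs{v\cdot\xi}^\alpha}=\vint{\abs{v_1}^\alpha}\abs\xi^\alpha$.

(c) The integrand is $z^2/(2t)+O(1)$ for $t\le1$ and $O(t^{-2})$ for $t\ge1$. The integral is therefore $\frac12z^2\abs{\ln\Eps}+O(1)$, and $r_\Eps\to r_0$. Finally, $\vint{(v\cdot\xi)^2}=\abs\xi^2/n$.
\end{proof}

We can now construct the approximate solution and prove the main theorem.

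\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constants $D_2$ and $D_3$ are clearly positive. So is $D_1$, because $\ell_2\ge\ell_1^2$ and $\mu/(1-\mu)>-1/2$. Hence \eqref{eq:limit} has a unique solution in $L^2(\R^n)$, given by $\hat\Psi_0=\langle\hat Q\rangle/(a+D\abs\xi^\beta)$.

\medskip\noindent\underline{\em Stability.}
Fix a sequence $\Eps\to0$. For almost every $\xi$, the functions $f_\Eps=\hat F_\Eps(\xi,\cdot)$ and $q=\hat Q(\xi,\cdot)$ belong to $H$ and, by \eqref{eq:F}, satisfy
\[
\Ll_\Eps f_\Eps=q,\qquad\text{where}\quad \Ll_\Eps g=\frac{g-\K(m_\Eps g)}{\theta}+a\vint{m_\Eps g}.
\]
We fix such a $\xi$, and evaluate $m_\Eps$, $r_\Eps$ and $r_0$ at $z=v\cdot\xi$. Since $\theta\Ll_\Eps g=g-(\K-a\theta\Pp)(m_\Eps g)$, Lemma~\ref{lem:K}(1) gives
\begin{equation}\label{eq:stab}
a\norm{g}\le\norm{\Ll_\Eps g}\qquad\text{for all } g\in H.
\end{equation}

\medskip\noindent\underline{\em The approximate solution.}
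Let $b=\mu\ell_1/(1-\mu)$, so that $\mu(\ell_1+b)=b$, and put $\chi_\Eps=1-i\Eps bz$. Multiplying \eqref{eq:m} by $\chi_\Eps$, we find
\[
m_\Eps\chi_\Eps=1-i\Eps(\ell_1+b)z-\theta w_\Eps,\qquad w_\Eps=\chi_\Eps r_\Eps+\frac{\Eps^2}{\theta}\,\ell_1b\,z^2 .
\]
By Proposition~\ref{prop:symbol}, $w_\Eps$ converges uniformly in $v$. The limit $w_0$ is $(\ell_2/2+\ell_1b)z^2$ in case (a) and $r_0$ in the other cases, so that always $\vint{w_0}=D\abs\xi^\beta$. Since $\K z=\mu z$, the choice of $b$ gives $\K(m_\Eps\chi_\Eps)=\chi_\Eps-\theta\K w_\Eps$. Therefore, in $H$,
\begin{equation}\label{eq:chi}
\Ll_\Eps\chi_\Eps=\K w_\Eps+a\vint{m_\Eps\chi_\Eps}\longrightarrow\K w_0+a .
\end{equation}
Also, since $m_\Eps\to1$ uniformly in $v$, for every $h\in H$ we have
\begin{equation}\label{eq:h}
\Ll_\Eps(\theta h)=h-\K(m_\Eps h)+a\theta\vint{m_\Eps h}\longrightarrow h-\K h .
\end{equation}
Let $\rho=\vint{q}/(a+D\abs\xi^\beta)=\hat\Psi_0(\xi)$. Then $q-\rho(\K w_0+a)$ has mean zero, so by Lemma~\ref{lem:K}(2) it equals $h-\K h$ for some $h\in H$. Define
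\[
u_\Eps=\rho\,(1-i\Eps b\,v\cdot\xi)+\theta h .
\]
Then $u_\Eps\to\rho$, and $\Ll_\Eps u_\Eps\to q$ by \eqref{eq:chi} and \eqref{eq:h}. By \eqref{eq:stab},
\[
a\norm{f_\Eps-u_\Eps}\le\norm{q-\Ll_\Eps u_\Eps}\longrightarrow0 .
\]
Hence $f_\Eps\to\hat\Psi_0(\xi)$ in $H$.

\medskip\noindent\underline{\em Conclusion.}
By \eqref{eq:stab}, $\norm{f_\Eps-\rho}\le2\|\hat Q(\xi,\cdot)\|/a$, and the right-hand side is square integrable in $\xi$. Dominated convergence and Plancherel's theorem give $F_\Eps\to\Psi_0$ in $X$. Consequently
\[
\norm{\Psi_\Eps(s)-\Psi_0}_X\le\norm{F_\Eps-\Psi_0}_X+\norm{\T_{\Eps s}\Psi_0-\Psi_0}_X\longrightarrow0,
\]
uniformly for bounded $s$. The left-hand side is at most $2\norm Q_X/a$ for all $s$, so
\begin{equation}\label{eq:weighted}
\int_0^\infty\omega(s)\norm{\Psi_\Eps(s)-\Psi_0}_X\dd s\longrightarrow0\qquad\text{for every }\omega\in L^1(0,\infty).
\end{equation}
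Taking $\omega(s)=\norm{G(s)}_X$ for a test function $G\in L^1(0,\infty;X)$ proves the weak-$\ast$ convergence.
\end{proof}

The detailed version of the theorem, \cite[Theorem~4.3]{FraSun16}, also asserts the weak convergence of three averages. They converge strongly.

\begin{cor}\label{cor:avg}
In the setting of Theorem~\ref{thm:main},
\[
\phi_\Eps:=\K\int_0^\infty p(s)\Psi_\Eps(s)\dd s\to\Psi_0\quad\text{and}\quad q_\Eps:=\K\M_\Eps Q\to\K Q\qquad\text{in }X.
\]
The scalar flux $\eta_\Eps=\int_0^\infty\vint{\psi_\Eps(s)}\dd s$ converges in $L^2(\R^n)$ to $\ell_1\Psi_0$, which solves \eqref{eq:limit} with source $\ell_1\vint Q$.
\end{cor}

\begin{proof}
For $\phi_\Eps$, use \eqref{eq:weighted} with $\omega=p$. For $q_\Eps$, note that $\M_\Eps Q\to Q$ by dominated convergence. For $\eta_\Eps$, use \eqref{eq:weighted} with $\omega(s)=e^{-\int_0^s\Sigma_t}=\int_s^\infty p$, whose integral is $\ell_1$.
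\end{proof}

\begin{rmk}
The constant $D_2$ is that of \cite[Theorem~4.3]{FraSun16}, and so is $D_1$ when $n=3$. The value $D_3=1/6$ printed there also refers to $n=3$, and it should be multiplied by $d_0$, as \eqref{eq:split} shows. Frank and Sun noticed that the anisotropy of the scattering disappears from the limit when $\alpha\le2$. In our proof the reason is that $\mu$ enters $w_\Eps$ only through the vanishing terms of order $\Eps$ and $\Eps^2/\theta$.
\end{rmk}

\section{Concluding Remarks and Future Work}\label{sec:remarks}

The same approximate solution describes every scaling. Let $\theta(\Eps)\to0$ be an arbitrary positive function, and let $\theta_\alpha$ denote the scale prescribed in Theorem~\ref{thm:main}. Every sequence $\Eps\to0$ has a subsequence along which $\lambda_\Eps=\theta_\alpha/(\theta+\theta_\alpha)$ converges to some $\lambda\in[0,1]$. If $r_\Eps$ and $w_\Eps$ are defined with $\theta_\alpha$, then \eqref{eq:chi} becomes
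\[
(1-\lambda_\Eps)\Ll_\Eps\chi_\Eps=\lambda_\Eps\K w_\Eps+(1-\lambda_\Eps)a\vint{m_\Eps\chi_\Eps}\longrightarrow\lambda\K w_0+(1-\lambda)a ,
\]
while \eqref{eq:stab} and \eqref{eq:h} are unchanged. For $\xi\ne0$, let $\rho=\vint q/(\lambda D\abs\xi^\beta+(1-\lambda)a)$, solve $h-\K h=q-\rho(\lambda\K w_0+(1-\lambda)a)$, and take $u_\Eps=(1-\lambda_\Eps)\rho\chi_\Eps+\theta h$. The rest of the proof then gives convergence along the subsequence to the function of $x$ defined by
\[
\hat\Psi_0=\frac{(1-\lambda)\langle\hat Q\rangle}{\lambda D\abs\xi^\beta+(1-\lambda)a}.
\]
If $\vint Q\neq0$, different values of $\lambda$ give different limits. In that case the whole family converges precisely when $\theta_\alpha/\theta$ has a limit in $[0,\infty]$.

The tail need not be an exact power either. In case (a) we used only $\ell_2<\infty$. In cases (b) and (c) it suffices that $\int_1^\infty s^2\abs{p(s)-d_0s^{-1-\alpha}}\dd s<\infty$, since the difference is then absorbed by the error term in \eqref{eq:split}. This covers $p(s)=d_0s^{-3}+O(s^{-4})$, the tail of the planar periodic Lorentz gas discussed in \cite[Section~5]{FraSun16}. It does not cover the periodic Lorentz gas equation itself, in which successive flights are correlated.

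Frank and Sun propose Hilbert expansions as a route to heterogeneous media. The function $u_\Eps$ is such an expansion, but our construction relies on translation invariance. We do not address coefficients that depend on $x$, or boundaries.

\end{document}
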